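\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,tikz}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Big Birkhoff sums on the space of lattices]{Big Birkhoff sums on the space of lattices and the number of Diophantine approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop the multifractal analysis of big Birkhoff sums for the Diophantine approximation of $m\times n$ matrices. Two quantities are treated: Birkhoff integrals of negative powers of the systole along the diagonal flow, and Schmidt's counting function. For all $m,n$ and all regular growth rates between linear and exponential, we find the Hausdorff and packing dimensions of the level sets. For the rates $\exp(T^\alpha)$ the dimension is a staircase, with jumps at $\alpha=1/2,\,2/3,\,3/4,\dots$, after whose last step the level sets are empty. The number of steps is determined by $\gcd(m,n)$.
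\end{abstract}

\maketitle

\section{Introduction}

Let $a_1(x),a_2(x),\dots$ be the partial quotients of an irrational number $x$. Their sum is a Birkhoff sum of a non-integrable potential over the Gauss map, and it obeys no strong law of large numbers \cite{Ph}. This leads to the problem of finding, for a given function $\Phi$, the Hausdorff dimension of the set
\[
\Big\{x\in(0,1):\ \lim_{k\to\infty}\frac{a_1(x)+\dots+a_k(x)}{\Phi(k)}=1\Big\}.
\]
Iommi and Jordan \cite{IJ} solved it for linear $\Phi$. For $\Phi(k)=\exp(k^\alpha)$, Wu and Xu \cite{WX} obtained the dimension $1$ when $\alpha<1/2$, and Liao and Rams \cite{LR16} discovered that it jumps to $1/2$ at $\alpha=1/2$. In \cite{LR22}, which is our starting point, Liao and Rams found such jumps for several families of potentials in Gauss like iterated function systems with polynomial decay. See \cite{Zh} for critical cases and \cite{FMZ} for more general $\Phi$. All these works are one-dimensional and rely on an expansion in digits.

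\smallskip
The purpose of this paper is to solve the corresponding problem for systems of $m$ linear forms in $n$ variables. The role of the Gauss map is then played by a flow on the space $\cL$ of unimodular lattices in $\R^d$, where $d=m+n$. For $t\in\R$ and a real $m\times n$ matrix $A$, put
\[
g_t=\begin{pmatrix}e^{t/m}I_m&0\\0&e^{-t/n}I_n\end{pmatrix},\qquad
u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\qquad
\Lambda_t(A)=g_tu_A\Z^d .
\]
We write $|\cdot|$ for Euclidean and operator norms, and $\lambda_1(\Lambda)\le\dots\le\lambda_d(\Lambda)$ for the successive minima of $\Lambda$.

\begin{definition}
A function $\varphi:\cL\to(0,\infty)$ is a \emph{potential of exponent $a>0$} if $\varphi\lambda_1^a$ is bounded away from $0$ and $\infty$, and $\varphi(g\Lambda)/\varphi(\Lambda)\to1$ uniformly in $\Lambda$ as $g\to I$ in $\mathrm{SL}_d(\R)$.
\end{definition}

Examples are $\lambda_1^{-a}$ and, for $a>d$, the Epstein zeta function $\sum_{v\in\Lambda\setminus\{0\}}|v|^{-a}$. Our first object is the Birkhoff integral
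\[
S_\varphi(A,T)=\int_0^T\varphi(\Lambda_t(A))\,dt .
\]
If $m=n=1$, a large partial quotient $a_k$ contributes to it an amount comparable to $a_k^{a/2}$. Our second object is the number of Diophantine approximations of $A$. For a fixed $b>0$, let
\[
N(A,T)=\#\big\{(p,q)\in\Z^m\times\Z^n:\ |Aq+p|^m|q|^n\le b,\ \ 0<|q|^n\le e^T\big\}.
\]
For almost every $A$, the ratio $N(A,T)/T$ tends to a positive constant. This goes back to Schmidt \cite{Sch}; see \cite{APT} for Euclidean norms and for the interpretation as a Birkhoff sum. Other asymptotics do occur: for the number $e$, the count has order $(T/\log T)^{3/2}$ by a theorem of Adams \cite{Ad}. We ask which asymptotics are possible, and for how many matrices. Thus we study
\[
E_\varphi(\Phi)=\Big\{A:\lim_{T\to\infty}\frac{S_\varphi(A,T)}{\Phi(T)}=1\Big\},\qquad
E_N(\Phi)=\Big\{A:\lim_{T\to\infty}\frac{N(A,T)}{\Phi(T)}=1\Big\}.
\]

\begin{definition}
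A $C^1$ function $\Phi=e^\psi$ is a \emph{regular growth rate} if $\Phi'(t)\to\infty$, $\psi(t)=o(t)$, and $\psi'$ is regularly varying. It is of \emph{class} $j\in\{0,1,2,\dots\}$ if
\begin{equation}\label{class}
\liminf_{t\to\infty}\frac{\psi(t)}{t^{j/(j+1)}}>0
\end{equation}
and $\psi(t)=o(t^{(j+1)/(j+2)})$. It is of class $\infty$ if \eqref{class} holds for all $j$.
\end{definition}

Every logarithmico-exponential function which is superlinear and subexponential is regular and has a class. For $c>0$ and $0<\alpha<1$, the function $\exp(ct^\alpha)$ is of class $j$ exactly when $\frac j{j+1}\le\alpha<\frac{j+1}{j+2}$.

Put $\nu=\gcd(m,n)$ and
\[
\delta_r=mn-\frac{mn}{\nu^2}\Big(r\nu-\frac{r(r+1)}2\Big)\qquad(0\le r<\nu).
\]
Then $mn=\delta_0>\delta_1>\dots>\delta_{\nu-1}>mn/2$. Our main results are the following, where $\dim_H$ and $\dim_P$ denote the Hausdorff and packing dimensions.

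\begin{theorem}\label{thm-1}
Suppose $\varphi$ is a potential of exponent $a>0$, and $\Phi$ is a regular growth rate of class $j$.\\
{\rm (I)} When $j<\nu$, we have $\dim_HE_\varphi(\Phi)=\dim_PE_\varphi(\Phi)=\delta_j$.\\
{\rm (II)} When $j\ge\nu$, we have $E_\varphi(\Phi)=\emptyset$.
\end{theorem}

\begin{theorem}\label{thm-2}
Suppose $b>0$, and $\Phi$ is a regular growth rate of class $j$.\\
{\rm (I)} When $2j<\nu$, we have $\dim_HE_N(\Phi)=\dim_PE_N(\Phi)=\delta_{2j}$.\\
{\rm (II)} When $2j\ge\nu$, we have $E_N(\Phi)=\emptyset$.
\end{theorem}

At the exponential scale, only finitely many exponents can occur.

\begin{theorem}\label{thm-3}
Suppose $\Phi=e^\psi$ is $C^1$ and $\psi'(t)\to\gamma\in(0,\infty)$. Below, $k$ and $l$ denote integers with $0\le k\le m$ and $1\le l\le n$.\\
{\rm (I)} If $E_\varphi(\Phi)\ne\emptyset$, then $\gamma=\frac a{k+l}\big(\frac ln-\frac km\big)$ for some $k,l$.\\
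{\rm (II)} If $E_N(\Phi)\ne\emptyset$, then $\gamma=\frac ln-\frac km$ for some $k,l$.
\end{theorem}

Figure \ref{fig} illustrates Theorems \ref{thm-1} and \ref{thm-2} for $3\times3$ matrices.

\begin{figure}[ht]
\begin{tikzpicture}[x=5cm,y=0.55cm]
\draw[->](0,4.5)--(1.03,4.5) node[right]{$\alpha$};
\draw[->](0,4.5)--(0,10) node[above]{\small $\dim_HE_\varphi(\Phi)$};
\foreach \y in {6,7,9} \node[left] at (0,\y){\small $\y$};
\draw[very thick](0,9)--(0.5,9) (0.5,7)--(0.667,7) (0.667,6)--(0.75,6);
\fill (0.5,7) circle (2pt) (0.667,6) circle (2pt);
\draw[dotted](0.5,9)--(0.5,4.5) node[below]{$\frac12$};
\draw[dotted](0.667,7)--(0.667,4.5) node[below]{$\frac23$};
\draw[dotted](0.75,6)--(0.75,4.5) node[below]{$\frac34$};
\node at (0.88,5.2){$\emptyset$};
\begin{scope}[xshift=6.8cm]
\draw[->](0,4.5)--(1.03,4.5) node[right]{$\alpha$};
\draw[->](0,4.5)--(0,10) node[above]{\small $\dim_HE_N(\Phi)$};
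\foreach \y in {6,9} \node[left] at (0,\y){\small $\y$};
\draw[very thick](0,9)--(0.5,9) (0.5,6)--(0.667,6);
\fill (0.5,6) circle (2pt);
\draw[dotted](0.5,9)--(0.5,4.5) node[below]{$\frac12$};
\draw[dotted](0.667,6)--(0.667,4.5) node[below]{$\frac23$};
\node at (0.84,5.2){$\emptyset$};
\end{scope}
\end{tikzpicture}
\caption{The dimensions for $m=n=3$ and $\Phi(T)=\exp(T^\alpha)$.}\label{fig}
\end{figure}

\begin{remark}
For a vector, for a single linear form, and whenever $m,n$ are coprime, there is a dichotomy. Every regular rate with $\log\Phi(T)=o(\sqrt T)$ is the asymptotic number of approximations on a set of full dimension. On the other hand, no matrix has $N(A,T)\sim\exp(cT^\alpha)$ with $1/2\le\alpha<1$.
\end{remark}

\begin{remark}
For $m=n=1$, the time $T$ corresponds to the logarithm of the denominator of a convergent, whereas \cite{LR16,LR22} use its index. This is why the empty set appears here in place of a set of dimension $1/2$. We do not compute the dimensions for linear $\Phi$, or for the exponents left over by Theorem \ref{thm-3}.
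\end{remark}

Let us explain where the staircase comes from, taking $S_\varphi$ and $\Phi(T)=\exp(T^\alpha)$. The orbit must reach a depth of order $T^\alpha$ in the cusp many times in each period of length $T^{1-\alpha}$. If $\alpha\ge1/2$, it has no time to come back, so its short vectors must span a subspace whose covolume stays essentially constant. The dimension of such a subspace is a multiple of $d/\nu$. Since the required depth grows, this subspace must be renewed at least once in each period of length $T^{2(1-\alpha)}$. If $\alpha\ge2/3$, the new vectors have no time to arrive from far away, so they must be stored in a second, larger subspace of the same kind, and so on. Each subspace lowers the dimension, and there is room for only $\nu-1$ of them.

The closest earlier work in higher dimensions concerns singular matrices \cite{Ch,CC,KKLM} and culminates in the variational principle of Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. We use that principle for the upper bounds. It prescribes the successive minima only up to bounded factors, which is not enough to produce exact asymptotics, so we prove the lower bounds by a direct construction with feedback. The idea of steering a flag of rational subspaces by unipotent perturbations comes from \cite{DFSU}, and that of producing the sum by rare large terms comes from \cite{WX}.

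\smallskip
Section \ref{Sec:2} contains five technical lemmas. The lower bounds are proved in Section \ref{Sec:3}, and everything else in Section \ref{Sec:4}.

We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$. Implicit constants may depend on $m,n,b,\varphi,\Phi$ and on the step length $\tau$ introduced below, but never on $A$ or on the parameter $K$. We put $\chi=1/m+1/n$, so that $g_tu_Bg_{-t}=u_{e^{\chi t}B}$.

\section{Technical lemmas}\label{Sec:2}

We begin with standard facts from the geometry of numbers \cite{Ca}. Let $\Delta$ be a lattice in an $s$-dimensional subspace of $\R^d$. Its \emph{level} is $\ell(\Delta)=\frac1s\log\cov\Delta$, and $\lambda_{\max}=\lambda_s$ is its last minimum. Let $c_k(\Delta)$ be the least covolume of a subgroup of rank $k$, with $c_0=1$, and let $\hgt(\Delta)=\max_kc_k(\Delta)^{-1}$. For any fixed bounded neighbourhood $U$ of $0$,
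\begin{equation}\label{gon1}
c_k\asymp\lambda_1\cdots\lambda_k,\qquad
\hgt(\Delta)\asymp\prod_i\max(1,\lambda_i^{-1})\asymp\#(\Delta\cap U).
\end{equation}
A subspace $V$ is \emph{rational} if it is spanned by vectors of $\Delta$. We then identify $\Delta/V$ with the orthogonal projection of $\Delta$ to $V^\perp$, and we have
\begin{equation}\label{gon2}
\begin{gathered}
\lambda_1(\Delta)\ge\min\big(\lambda_1(\Delta\cap V),\lambda_1(\Delta/V)\big),\\
\frac{\hgt(\Delta/V)}{\cov(\Delta\cap V)}\le\hgt(\Delta)\le\hgt(\Delta\cap V)\hgt(\Delta/V).
\end{gathered}
\end{equation}

Theorems \ref{thm-1} and \ref{thm-2} will be proved together, with the notation
\begin{align*}
&\text{case (P):}&&S=S_\varphi,&&h=\lambda_1^{-a},&&r=j;\\
&\text{case (N):}&&S=N,&&h=\hgt,&&r=2j.
\end{align*}
The level set is denoted by $E(\Phi)$ in both cases. Note that $h\gtrsim1$ on $\cL$, that $h(\Lambda_0(A))\asymp1$, and that $t\mapsto\log h(\Lambda_t(A))$ is uniformly Lipschitz.

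If $\Phi$ is regular, Karamata's theorem \cite{BGT} shows that $\psi$ is regularly varying and $t\psi'(t)\lesssim\psi(t)$. In particular $\psi'\to0$. If \eqref{class} holds for some $j\ge1$, then $\psi$ has positive index, and hence
\begin{equation}\label{karamata}
t\psi'(t)\asymp\psi(t),\qquad\psi(t)\psi'(t)^j\gtrsim1 .
\end{equation}

The first lemma collects what the lower bounds need to know about $S$. We omit $A$ from the notation when it is fixed.

\begin{lemma}\label{lem-sum}
For $0\le s\le t$ we have
\begin{align}
S(t)-S(s)&\lesssim\int_s^th(\Lambda_w)\,dw+h(\Lambda_s),\label{S1}\\
\int_s^th(\Lambda_w)\,dw&\lesssim S(t)-S(s)+(t-s)+h(\Lambda_s).\label{S2}
\end{align}
For each $\theta>0$ there is $C_\theta$ such that $|A-A'|\le4e^{-\chi t}$ implies
\begin{equation}\label{S3}
|S(A,t)-S(A',t)|\le\theta S(A,t)+C_\theta\big(t+h(\Lambda_t(A))\big).
\end{equation}
\end{lemma}

\begin{proof}
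In the situation of \eqref{S3},
\begin{equation}\label{close}
\Lambda_w(A')=u_B\Lambda_w(A)\quad\text{with}\quad|B|\le4e^{-\chi(t-w)}.
\end{equation}
In case (P), the inequalities \eqref{S1} and \eqref{S2} are clear. For \eqref{S3}, apply \eqref{close} and the continuity assumption on $\varphi$ for $w\le t-L$, with $L$ large. The remaining times contribute $O_L(h(\Lambda_t))$.

In case (N), we have $N(w+1)-N(w)=\#(\Lambda_w\cap R)$ for the bounded set
\begin{equation}\label{region}
R=\{(x,y)\in\R^m\times\R^n:\ |x|^m|y|^n\le b,\ 1<|y|^n\le e\}.
\end{equation}
With \eqref{gon1}, this gives \eqref{S1}.

For \eqref{S2}, let $U=\{|x|^m\le b,\ |y|\le1\}$. For a primitive $v\in\Lambda_0$, let $\mu(w)$ be the largest $\mu$ with $\mu g_wv\in U$. Then $\log\mu$ is the minimum of at most two affine functions, with slopes $1/n$ and $-1/m$. Hence $\int_s^t\lfloor\mu\rfloor\le2d\max_{[s,t]}\lfloor\mu\rfloor$. Summing over $v$, we see that $\int_s^t(\#(\Lambda_w\cap U)-1)\,dw$ is at most $2d$ times the number of vectors which visit $U$ during $[s,t]$. Such a vector either lies in $U$ at time $s$ or is counted by $N(t)-N(s)$. This proves \eqref{S2}.

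For \eqref{S3}, consider the shells
\[
\Sigma_\eps=\big\{(x,y):\ \big||x|^m|y|^n-b\big|\le\eps,\ 1\le|y|^n\le e\big\}.
\]
The set $\Sigma_0$ contains no segment, because $|x|^{2m}|y|^{2n}$ cannot be a nonzero constant on a line. By compactness, each line meets $\Sigma_\eps$ in boundedly many intervals of length at most $\omega(\eps)$, where $\omega(\eps)\to0$ as $\eps\to0$. By \eqref{gon1}, the points of $\Lambda\cap\Sigma_\eps$ lie on $O(\lambda_1h(\Lambda))$ lines parallel to a shortest vector. Thus $\#(\Lambda\cap\Sigma_\eps)\lesssim(\omega(\eps)+\lambda_1)h(\Lambda)$. Since $h$ is bounded where $\lambda_1$ is bounded below, for every $\theta'>0$ there is $\eps>0$ with
\[
\#(\Lambda\cap\Sigma_\eps)\le\theta'h(\Lambda)+O_{\theta'}(1)\qquad(\Lambda\in\cL).
\]
Let $L$ be large, and let $w\le t-L$ be a nonnegative integer. By \eqref{close}, a pair $(p,q)$ with $e^w<|q|^n\le e^{w+1}$ which is counted for just one of $A,A'$ gives a point of $\Lambda_w(A)\cap\Sigma_\eps$. The pairs outside these ranges contribute $O_L(h(\Lambda_t))$. Summing over $w$ and using \eqref{S2} with $s=0$, we obtain \eqref{S3}.
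\end{proof}

\medskip
The next three lemmas provide the moves of our construction. Let $E^+=\R^m\times\{0\}$ and $E^-=\{0\}\times\R^n$, and write $H^\pm=H\cap E^\pm$. A subspace $H$ is \emph{balanced} if
\[
H=H^+\oplus H^-\quad\text{and}\quad\frac{\dim H^+}m=\frac{\dim H^-}n .
\]
Then $g_t$ preserves $H$ and its volume. For an $n\times m$ matrix $Y$, put $v_Y(x,y)=(x,y+Yx)$. We say that $B$ (or $Y$) is \emph{supported on $H$} if $u_B$ (or $v_Y$) preserves $H$ and is the identity on $H^\perp$. Let $\cB(H)$ be the set of such $B$ with $|B|\le1$.

For a lattice $\Delta$ of rank $s$ and a constant $M$, put
\[
p_k(\Delta)=k\ell(\Delta)-\log c_k(\Delta)-Mk(s-k)\qquad(0\le k\le s),
\]
so that $p_0=p_s=0$. Let $k\mapsto\widehat p_k(\Delta)$ be the least concave majorant of this sequence. The next lemma is a pointwise form of the inequalities of Eskin, Margulis and Mozes \cite{EMM}, and the proof follows their idea; see also \cite{KKLM}.

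\begin{lemma}\label{lem-good}
For every large $\tau$ there is $M>0$ with the following property. If $\Delta$ is a lattice in a balanced subspace $H$ of dimension $s$, then at least half of the $B\in\cB(H)$, in volume, satisfy
\[
p_k(g_\tau u_B\Delta)\le\widehat p_k(\Delta)-2\qquad(0<k<s).
\]
\end{lemma}

\begin{proof}
For $0<k<s$, the largest eigenvalue of $g_1$ on $\bigwedge^kH$ exceeds $1$. Let $\xi$ be a unit decomposable $k$-vector, representing a subspace $W$. The component of $u_B\xi$ in the top eigenspace is a polynomial in $B$. It is not identically zero, since for generic $B$ the projection of $u_BW$ to $H^+$ has maximal rank. These polynomials form a compact family. So for large $\tau$, uniformly in $\xi$, we have $|g_\tau u_B\xi|\ge e^2$ outside a proportion $1/(2d)$ of $\cB(H)$. Choose $M$ so that $g_\tau u_B$ changes the logarithm of any covolume by at most $M-2$ when $|B|\le1$.

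For each $k$, fix a subgroup $L_k$ realizing $c_k(\Delta)$. For at least half of the $B$, the covolume of every $L_k$, $0<k<s$, is multiplied by at least $e^2$. Let $L$ be any other primitive subgroup of rank $k$. Then $L\cap L_k$ has rank $k-i$ for some $i\ge1$, and
\[
(\cov L)^2\ge\cov L\,\cov L_k\ge\cov(L\cap L_k)\cov(L+L_k)\ge c_{k-i}c_{k+i}.
\]
Consequently
\[
k\ell(\Delta)-\log\cov L-Mk(s-k)\le\tfrac12(p_{k-i}+p_{k+i})-Mi^2\le\widehat p_k-M .
\]
As $g_\tau u_B$ preserves the level, the lemma follows.
\end{proof}

We call these matrices $B$ \emph{good} for $\Delta$. A \emph{recovery step} replaces $\Delta$ by $g_\tau u_B\Delta$ with $B$ good, and then applies any linear map which changes each $p_k$ by at most $1$. For $y\ge0$, consider the nonnegative quantities
\[
Q=\max_{k>0}\frac{p_k}k,\qquad Q^*=\max_{k<s}\frac{p_k}{s-k},\qquad P_y=\max_k\,(p_k-ky).
\]
Each of them corresponds to an affine majorant of $(p_k)$. Hence
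\begin{equation}\label{recover}
\text{a recovery step takes each $F\in\{Q,Q^*,P_y\}$ to at most $\max(F-1/d,0)$.}
\end{equation}
By \eqref{gon1}, with $\ell=\ell(\Delta)$,
\begin{equation}\label{QP}
\begin{gathered}
\log\lambda_1=\ell-Q+O(1),\qquad\log\lambda_{\max}=\ell+Q^*+O(1),\\
\log\hgt=P_\ell+O(1)\quad\text{if }\ell\ge0 .
\end{gathered}
\end{equation}
Also $Q\asymp Q^*$. We say that $\Delta$ is \emph{at rest} if $Q=0$. All its minima are then comparable to $e^\ell$. Any lattice comes to rest after $O(1+Q)$ recovery steps, and stays at rest under further ones.

\begin{lemma}\label{lem-exchange}
Let $\Delta$ be a lattice in a balanced subspace $H$.\\
{\rm (I) (Descent)} Suppose $\Delta$ is at rest and has level $\ell$. There are $B\in\cB(H)$ and a primitive $w\in u_B\Delta\cap E^-$ such that
\[
\lambda_1(g_tu_B\Delta)\asymp|g_tw|\asymp e^{\ell-t/n}\qquad(t\ge0).
\]
{\rm (II) (Exchange)} Let $V\subset H$ be a nonzero rational balanced subspace, such that $\Delta\cap V$ is at rest and has level $\ell$. Suppose that $\Delta/V$ has a primitive vector $w\in E^-$ with
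\[
e^{\ell-2\sigma}\le\lambda_1(\Delta/V)\le|w|\le e^{\ell-\sigma},
\]
where $\sigma$ is large. Then there are $B,Y$ supported on $H$, of norm at most $1$, and a balanced subspace $\widetilde V$ of dimension $\dim V$, rational for $\widetilde\Delta=v_Yu_B\Delta$, such that
\begin{gather*}
\sigma/2\le\log\cov(\Delta\cap V)-\log\cov(\widetilde\Delta\cap\widetilde V)\le2d\sigma,\\
\min\big(\lambda_1(\widetilde\Delta\cap\widetilde V),\lambda_1(\widetilde\Delta/\widetilde V)\big)\ge e^{\ell-4\sigma}.
\end{gather*}
\end{lemma}

\begin{proof}
(I) The covering radius of $\Delta$ is $O(e^\ell)$. So $\Delta$ has a primitive vector $(x,y)$ of length $\asymp e^\ell$ with $|x|\le|y|$. Choose $B\in\cB(H)$ with $By=-x$, and put $w=(0,y)$. The flow contracts no vector faster than $w$, which gives the claim.

(II) Let $k=\dim V$, so that $2\le k<d$, and let $W=V\oplus\R w=W^+\oplus W^-$. The lattice $\Delta_W=\Delta\cap W$ has covolume at most $e^{(k+1)\ell-\sigma}$, and $\lambda_1(\Delta_W)\gtrsim e^{\ell-2\sigma}$ by \eqref{gon2}. Let $\zeta\in W$ be a shortest vector of the dual of $\Delta_W$, and let $V'=W\cap\zeta^\perp$. Minkowski's theorem gives $|\zeta|\lesssim(\cov\Delta_W)^{-1/(k+1)}$, and therefore
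\[
e^{k(\ell-2\sigma)}\lesssim\cov(\Delta\cap V')=|\zeta|\cov\Delta_W\lesssim e^{k\ell-k\sigma/(k+1)}.
\]
Clearly $\lambda_1(\Delta\cap V')\gtrsim e^{\ell-2\sigma}$. The generator of $\Delta_W/V'$ has length $1/|\zeta|\gtrsim\lambda_1(\Delta_W)$. Moreover
\[
\lambda_1(\Delta/W)\ge\frac{c_2(\Delta/V)}{|w|}\gtrsim e^{\ell-3\sigma}.
\]
Hence $\lambda_1(\Delta/V')\gtrsim e^{\ell-3\sigma}$ by \eqref{gon2}.

It remains to make $V'$ balanced. Write $\zeta=(\zeta^+,\zeta^-)$, and take $B,Y$ supported on $W$. The map $u_B$ turns the normal $\zeta$ into $(\zeta^+,\zeta')$, where $\zeta'=\zeta^--B^{\mathsf T}\zeta^+$. With $|B|\le1$ we can arrange that $|\zeta'|=|\zeta^-|+|\zeta^+|$. Next, $v_Y$ turns the normal into $(\zeta^+-Y^{\mathsf T}\zeta',\zeta')$, and with $|Y|\le1$ we can make the first component vanish. Then $\widetilde V=v_Yu_BV'$ is the sum of $W^+$ and a hyperplane of $W^-$, so it is balanced. The map $v_Yu_B$ has bounded distortion, so the stated inequalities hold for large $\sigma$.
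\end{proof}

\begin{remark}\label{dual}
If we interchange $E^+$ with $E^-$ and $m$ with $n$, the inverse transposes of $g_t,u_B,v_Y$ are maps of the same three kinds. Duality changes the sign of the level, replaces $p_k$ by $p_{s-k}$, and interchanges sublattices and quotients. So Lemma \ref{lem-exchange} has a dual form. In an \emph{ascent}, $\lambda_{\max}\asymp e^{\ell+t/m}$. In a \emph{dual exchange}, $\Delta/V$ is at rest at level $\ell$, while $\Delta\cap V$ has ascended to $\log\lambda_{\max}=\ell+3\sigma/2+o(\sigma)$. Again $\log\cov(\Delta\cap V)$ decreases by an amount in $[\sigma/2,2d\sigma]$, and the new sublattice and quotient both have $\lambda_{\max}\lesssim e^{\ell+4\sigma}$.
\end{remark}

The maps $v_Y$ cannot be produced by changing $A$. The next lemma shows that we may use them nevertheless, because the flow contracts them.

\begin{lemma}\label{lem-step}
Let $\tau$ be large. Suppose that $\Lambda_t(A)=v_Z\Gamma$ with $|Z|\le4e^{-\chi\tau}$, and let $|B|\le2$, $|Y|\le1$. Put
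\[
A'=A+e^{-\chi t}B',\qquad B'=(I-BZ)^{-1}B .
\]
Then $\Lambda_{t+\tau}(A')=v_{Z'}\Gamma'$, where
\[
\Gamma'=z\,g_\tau v_Yu_B\Gamma,\qquad|Z'|\le2e^{-\chi\tau}(|Z|+|Y|)\le4e^{-\chi\tau},
\]
and $z$ preserves $E^+$ and $E^-$ and satisfies $|z^{\pm1}-I|\le3|Z|$.
\end{lemma}

\begin{proof}
Let $z=\diag(z_1,z_2)$ with $z_1=(I-BZ)^{-1}$ and $z_2=I-ZB$. Multiplying matrices, we find
\[
u_{B'}v_Z=v_{Zz_1^{-1}}\,z\,u_B=v_{(Z-z_2Y)z_1^{-1}}\,z\,v_Yu_B .
\]
Since $\Lambda_{t+\tau}(A')=g_\tau u_{B'}\Lambda_t(A)$, we can take $Z'=e^{-\chi\tau}(Z-z_2Y)z_1^{-1}$.
\end{proof}

\medskip
For the last lemma, which yields the upper bounds, we recall the variational principle. A \emph{template} is a continuous piecewise linear map $f=(f_1,\dots,f_d):[0,\infty)\to\R^d$ with $f_1\le\dots\le f_d$ and $-1/n\le f_i'\le1/m$, which satisfies the following condition, where $f_{d+1}=+\infty$. On any interval where $f_k<f_{k+1}$, the sum $F_k=f_1+\dots+f_k$ is convex and its slopes have the form
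\begin{equation}\label{slopes}
\frac{L_+}m-\frac{L_-}n,\qquad L_+\in\{0,\dots,m\},\quad L_-\in\{0,\dots,n\},\quad L_++L_-=k .
\end{equation}
Suppose $f$ is linear near $t$. Let $k_1<\dots<k_s=d$ be the indices with $f_k(t)<f_{k+1}(t)$, and let $k_0=0$, $F_0=0$. There are unique integers $m_i,n_i\ge0$ with $m_i+n_i=k_i-k_{i-1}$ and $F_{k_i}'(t)-F_{k_{i-1}}'(t)=m_i/m-n_i/n$. Put
\[
\delta(f,t)=\sum_{i\le l}m_in_l,\qquad\overline\delta(f)=\limsup_{T\to\infty}\frac1T\int_0^T\delta(f,t)\,dt .
\]
We say that $A$ \emph{follows} $f$ if all the functions $\log\lambda_i(\Lambda_t(A))-f_i(t)$ are bounded.

\begin{theorem}[{\cite[Section 4]{DFSU}}]\label{thm-DFSU}
Every matrix follows some template. Let $\mathcal F$ be a Borel family of templates which contains every template at bounded distance from one of its members. Then the set of matrices which follow a member of $\mathcal F$ has packing dimension $\sup_{f\in\mathcal F}\overline\delta(f)$.
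\end{theorem}

\begin{lemma}\label{lem-template}
Let $\Phi$ be regular and satisfy \eqref{class} for some $j\ge1$. Let $f$ be a template such that, as $t\to\infty$,
\begin{align}
&f_1=-\psi/a+o(1/\psi')&&\text{in case {\rm(P)}},\label{tP}\\
&\sum_l\min(f_l,0)=-\psi+o(1/\psi'),\quad\min_l|f_l|=o(1/\psi')&&\text{in case {\rm(N)}}.\label{tN}
\end{align}
Then $r<\nu$ and $\overline\delta(f)\le\delta_r$.
\end{lemma}

\begin{proof}
In case (P), put $\tilde f_l=f_l+\psi/a$ and $\kappa_k=k/a$. In case (N), put $\tilde f_l=f_l$ and $\kappa_k=1$. Let $G_k=F_k+\kappa_k\psi$.

Fix a large integer $K$, and let $T$ be large in terms of $K$. Put $\eps=\psi'(T)$. Let $\omega\ge1$ bound the error terms of \eqref{tP} or \eqref{tN} on $[T/2,4T]$, with $\omega=o(1/\eps)$. For $1\le i\le j$, the pigeonhole principle gives a scale
\[
y_i\in\{\omega\eps^{1-i}K^{Ki+s}:\ s=0,\dots,K-1\}
\]
for which the set
\[
\Omega_i=\{t\in[T/2,4T]:\ y_i<|\tilde f_l(t)|\le Ky_i\text{ for some }l\}
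\]
has measure at most $4dT/K$. We have $y_{i+1}\ge Ky_i/\eps$. By \eqref{karamata}, $Ky_j=o(\eps^{-j})=o(\psi(T))$.

For $t\notin\Omega_i$, let
\[
k_i^+(t)=\#\{l:\tilde f_l(t)\le y_i\},\qquad k_i^-(t)=\#\{l:\tilde f_l(t)<-y_i\}.
\]
The \emph{cuts} of scale $i$ are $k_i^+(t)$ in case (P), and both $k_i^\pm(t)$ in case (N). By the hypothesis, each cut $k$ of scale $i$ satisfies
\begin{equation}\label{cut}
G_k(t)=O(y_i),\qquad0<k<d,\qquad f_{k+1}(t)-f_k(t)\ge(K-1)y_i .
\end{equation}
Here $k\ne d$ because $F_d$ is constant and $y_i=o(\psi)$. In case (N), $k\ne0$ for the same reason.

\smallskip
{\bf Step 1.} Write $\gamma=\lim\psi'$. (Here $\gamma=0$; we keep the letter for use in Section \ref{Sec:4}.) We claim that for all $t\in[T,2T]$ outside a set of measure $O(T/K)$, every cut satisfies $F_k'(t)=-\kappa_k\gamma$.

Let $t\notin\Omega_i$, and let $k$ be a cut of scale $i$ for which $F_k'(t)$ exists and differs from $-\kappa_k\gamma$. Let $J$ be the interval with centre $t$ and radius $Ky_i/10$. On $J$ the functions $\tilde f_l$ are $3$-Lipschitz. Hence $f_k<f_{k+1}$ on $J$, and $k$ remains a cut of scale $i$ at every point of $J\setminus\Omega_i$. The function $F_k$ is convex on $J$ and has finitely many possible slopes. So, on one half of $J$,
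\[
G_k(s)\ge c|s-t|-O(y_i)
\]
with a constant $c>0$. By \eqref{cut}, this half lies in $\Omega_i$, except for a part of length $O(y_i)$. Thus $\Omega_i$ fills at least a third of $J$. The claim follows from the Hardy--Littlewood maximal inequality.

\smallskip
{\bf Step 2.} Fix $k$ and $i<j$. Let $\Omega'$ be the set of $t\in[T,2T]\setminus(\Omega_i\cup\Omega_{i+1})$ at which $k$ is a cut of both scales $i$ and $i+1$, and $F_k'(t)=0$. We claim that $\Omega'$ has measure $O(T/K)$.

If $t\in\Omega'$, then $F_k$ is convex, hence nondecreasing, on $[t,t+y_{i+1}]$. On this interval
\[
G_k(s)\ge c\,\eps(s-t)-O(y_i).
\]
If $s$ also belongs to $\Omega'$, then \eqref{cut} gives $s-t\lesssim y_i/\eps\le y_{i+1}/K$. So $\Omega'$ meets every interval of length $y_{i+1}$ in a set of diameter $O(y_{i+1}/K)$, and the claim follows.

\smallskip
In case (N), the second part of \eqref{tN} gives $k_1^-<k_1^+$. Therefore, outside a subset of $[T,2T]$ of measure $O(T/K)$, we have $r$ distinct cuts, all with $F_k'=0$. By \eqref{slopes}, at each of them $(L_+,L_-)$ is a multiple of $(m/\nu,n/\nu)$. So the cuts divide $\{1,\dots,d\}$ into $r+1$ parts of sizes $\nu_id/\nu$, where $\nu_0,\dots,\nu_r$ are positive integers with sum $\nu$. In particular $r<\nu$. Merging adjacent parts can only increase the sum defining $\delta(f,t)$, so
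\[
\delta(f,t)\le mn-\frac{mn}{\nu^2}\sum_{i<l}\nu_i\nu_l\le\delta_r .
\]
The last inequality holds because the sum is smallest when all the $\nu_i$ but one equal $1$. Averaging over dyadic intervals gives $\overline\delta(f)\le\delta_r+O(1/K)$, and $K$ is arbitrary.
\end{proof}

\section{Proofs for the lower bounds in Theorems \ref{thm-1} and \ref{thm-2}}\label{Sec:3}

Let $\Phi$ be of class $j$, and suppose $r<\nu$. We choose first $\tau$, then $K$, then the starting time $t_0$, each large in terms of the previous ones. Put
\[
\rho=\psi^{1/(j+1)},\qquad\eta=(\rho\psi')^{1/2},\qquad\sigma_i=\eta\rho^i\quad(1\le i\le j).
\]
These are regularly varying functions of $t$. Since $\rho\psi'\lesssim\psi^{(j+2)/(j+1)}/t$, we have $\eta\to0$. If $j\ge1$, then \eqref{karamata} gives $\rho^2\psi'\gtrsim1$. Hence $\sigma_i$ has positive index, and
\begin{equation}\label{scales}
\rho^{i-1}\lesssim\rho^{i+1}\psi'=o(\sigma_i),\qquad\sigma_i=o(\rho^i).
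\end{equation}
On time intervals of length $O(K\psi)=o(t)$, the functions $\rho,\eta,\sigma_i,\psi'$ are constant up to a factor $1+o(1)$. We use this without comment.

\subsection{Blocks and targets}

At each time $t=t_0,t_0+\tau,\dots$ we will have a matrix $A_t$, a decomposition $\Lambda_t(A_t)=v_Z\Gamma$ as in Lemma \ref{lem-step}, and a flag of $r$ proper nonzero subspaces which are balanced and rational for $\Gamma$. We call these subspaces \emph{walls}. They cut $\Gamma$ into $r+1$ successive quotients, called \emph{blocks}, which are lattices in mutually orthogonal balanced subspaces. From the bottom of the flag to the top, we label the blocks
\[
\Gamma_0,\dots,\Gamma_j\ \text{ in case (P)},\qquad\Gamma_{-j},\dots,\Gamma_0,\dots,\Gamma_j\ \text{ in case (N)}.
\]
The rank $d_i$ of $\Gamma_i$ is $d/\nu$, except that $d_j=(\nu-r)d/\nu$.

For $1\le i\le j$, the wall between $\Gamma_{i-1}$ and $\Gamma_i$ has \emph{order} $i$. Its \emph{sender} is $\Gamma_i$ and its \emph{receiver} is $\Gamma_{i-1}$. In case (N) there is a second wall of order $i$, with sender $\Gamma_{-i}$ and receiver $\Gamma_{-i+1}$.

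We define target levels $\ell_i^*(t)$ with $\sum_id_i\ell_i^*=0$. If $j=0$, this says $\ell_0^*=0$. If $j\ge1$, the targets are determined by this equation and the following ones:
\begin{align*}
\text{(P):}\quad&\ell_i^*=-\psi/a+\rho^{i+1}\quad(0\le i<j);\\
\text{(N):}\quad&\ell_i^*=\rho^{i+1}\quad(0\le i<j),\qquad\ell_{-i}^*=-\rho^{i+1}\quad(0<i<j),\\
&\textstyle\sum_{i<0}d_i\ell_i^*=-\psi+2d\rho .
\end{align*}
For a wall $V$, let $X=\log\cov(\Gamma\cap V)$, and let $X^*$ be the sum of $d_i\ell_i^*$ over the blocks below it. For every wall of order $i$,
\begin{equation}\label{targets}
-(X^*)'\asymp\psi',\qquad|\ell^*_{\rm sender}-\ell^*_{\rm receiver}|\asymp\rho^{i+1}.
\end{equation}

To start, take an orthogonal sum of copies of $\Z^{d_i}$ in balanced coordinate subspaces, scaled to the levels $\ell_i^*(t_0)$. Its blocks are at rest, and remain so after a small perturbation. The tori $\{\Lambda_t(A)\}_A$ equidistribute in $\cL$ as $t\to\infty$ \cite{KM}, so some $\Lambda_{t_1}(A)$ is as close to this lattice as we wish. Every element near the identity has the form $u_Bv_Zz$, with $z$ preserving $E^\pm$ and all three factors near the identity. We absorb $u_B$ into $A$ and $z$ into $\Gamma$. This gives an initial configuration with all blocks at rest and $X=X^*+O(1)$. Translating $\Phi$ does not change $E(\Phi)$, because $\psi'\to0$. After translating all our functions of time, we may therefore assume that $t_1=t_0$.

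\subsection{The rules of the construction}

Choose successively sets of times $\cT_0,\dots,\cT_j\subset t_0+\tau\mathbb N$ with the following properties.
\begin{itemize}
\item The gaps of $\cT_i\cup\{t_0\}$ have length $(1+o(1))K\rho^{i+1}$.
\item Each point of $\cT_{i+1}$ is within $\tau$ of the midpoint of a gap of $\cT_i$.
\end{itemize}
The \emph{window} of $t\in\cT_i$ is the interval with centre $t$ and radius $\sqrt K\rho^{i+1}$, rounded to a multiple of $\tau$. For $i\ge1$, the points of $\cT_i$ are assigned to the wall of order $i$; in case (N), they are assigned alternately to the two such walls.

Each step consists in choosing $B$ and $Y$ and applying Lemma \ref{lem-step}. The flag is carried along, except that an exchange replaces one wall. By default $Y=0$, and $B$ is a sum of good matrices, one for each block. For large $\tau$, the map $z$ is so close to the identity that every block then makes a recovery step. There are three departures from this default.

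\smallskip
{\bf Rule 1 (exchanges).} Let $t\in\cT_i$, $i\ge1$, be assigned to a wall with $X>X^*$ at the beginning of the window of $t$. Let $\ell'$ and $\ell$ be the levels of its sender and receiver at that moment. If the sender is $\Gamma_i$, it starts a descent at time
\[
t-n(\ell'-\ell+3\sigma_i/2)+O(1).
\]
That is, its component of $B$ is given by Lemma \ref{lem-exchange}(I) at that time, and is $0$ afterwards. At time $t$ we apply Lemma \ref{lem-exchange}(II), with $\sigma=\sigma_i$, to the subquotient of $\Gamma$ formed by the two blocks. Then both return to the default. If the sender is $\Gamma_{-i}$, we use instead an ascent, started at $t-m(\ell-\ell'+3\sigma_i/2)+O(1)$, and a dual exchange.

\smallskip
{\bf Rule 2 (excursions).} Define
\[
\tilde h=\lambda_1(\Gamma_0)^{-a}\ \text{ in case (P)},\qquad
\tilde h=\hgt(\Gamma_0)\prod_{i<0}(\cov\Gamma_i)^{-1}\ \text{ in case (N)}.
\]
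If $t\in\cT_0$ and $S(A_t,t)<\Phi(t)$, the block $\Gamma_0$ starts a descent at time $t$. It returns to the default as soon as the sum of the values of $\tilde h$ over the steps since $t$ exceeds $\eta(t)\Phi(t)$. The \emph{excursion} ends when $\Gamma_0$ is at rest again.

\smallskip
{\bf Rule 3 (branching).} A step outside all windows is \emph{free}. At a free step we allow any sum of good matrices, plus any matrix of norm at most $1$ which is strictly upper triangular with respect to the blocks. This last term does not affect the blocks. The allowed matrices lie in the space of those $B$ for which $u_B$ preserves the flag, and this space has dimension
\[
\sum_{i\le l}\frac{md_i}d\cdot\frac{nd_l}d=\delta_r .
\]
Their volume in this space is bounded below in terms of $m,n$ only. So we can select a finite $100e^{-\chi\tau}$-separated set of at least $c_0e^{\chi\tau\delta_r}$ of them, where $c_0=c_0(m,n)>0$. The construction branches into these choices. At all other steps a single choice is made.

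\smallskip
In Lemma \ref{lem-step} we have $|B'|\le3$. So along each branch $A_t$ converges to a matrix $A$ with
\begin{equation}\label{limit}
|A-A_t|\le4e^{-\chi t}.
\end{equation}
Let $\mathcal C$ be the set of these limits. By \eqref{limit}, $h(\Lambda_s(A))\asymp h(\Gamma)$ for $t\le s\le t+\tau$, where $\Gamma$ is the lattice at time $t$.

\subsection{The targets are followed}

We show by induction on time that the rules can be carried out, that every block disturbed by Rule 1 or 2 is at rest again by the end of the corresponding window, and that
\begin{equation}\label{track}
|X-X^*|\le4d\sigma_i\qquad\text{for every wall of order }i .
\end{equation}
Note that \eqref{track} implies $\ell(\Gamma_i)=\ell_i^*+o(\rho^{|i|+1})$ for all $i$.

\smallskip
\emph{The drift.} We have $Y\ne0$ only at exchanges. By Lemma \ref{lem-step}, the sum of $|z^{\pm1}-I|$ over a time interval of length $L=O(K\psi)$ is therefore
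\begin{equation}\label{drift}
O\big(1+L/(K\rho^2)\big).
\end{equation}
The maps $z$ preserve $E^\pm$ and commute with $g_t$. So they keep the flag balanced, they keep a descending vector in $E^-$, and they change the logarithmic estimates of a descent by at most \eqref{drift}. The same holds for ascents. Apart from the exchanges at its own wall, $X$ changes only through these maps.

\smallskip
\emph{Exchanges.} Consider an application of Rule 1 at $t\in\cT_i$. By \eqref{targets}, the descent or ascent lasts $O(\rho^{i+1})$, so it fits in the window. The drift during the window is $O(\rho^{i-1})=o(\sigma_i)$.

The level of the receiver changes by $o(\sigma_i)$ between the beginning of the window and $t$. Indeed, if $i\ge2$, its other wall has order $i-1$, and we apply \eqref{track}, \eqref{targets} and \eqref{scales}. If $i=1$, its other wall, when there is one, has no exchange in this window. Also, the receiver is at rest at time $t$, because $t$ lies outside the windows of $\cT_{i-1}$. Hence Lemma \ref{lem-exchange}(II), or its dual form, applies.

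After the exchange, the receiver has $Q=O(\sigma_i)$ and the sender has $Q=O(\rho^{i+1})$. By \eqref{recover}, they come to rest in times $O(\sigma_i)$ and $O(\rho^{i+1})$ respectively. Thus the receiver is at rest before the next window of $\cT_{i-1}$ begins, and both are at rest before the present window ends. In particular, every descent or ascent starts from a block at rest, and no block is subject to two rules at once.

\smallskip
\emph{Excursions.} After a time $s$ of descent in Rule 2, the choice of targets gives $\log\tilde h\ge\psi-O(\rho)+cs$ with a constant $c>0$. This holds also for $j=0$, where $\rho=\psi$. So the descent lasts $O(\rho)$. The recovery then lasts $O(\rho)$ as well, and the excursion fits in its window.

\smallskip
\emph{Proof of \eqref{track}.} Fix a wall of order $i$, and consider the period between the beginnings of two consecutive windows assigned to it. The drift in this period is $O(\rho^{i-1})$, while $X^*$ decreases by an amount comparable to $K\rho^{i+1}\psi'$. By \eqref{scales}, and since $K$ is large, their combined effect is to increase $X-X^*$ by a positive amount which is $o(\sigma_i)$. If $X-X^*$ was positive at the beginning of the period, it is also decreased by an amount in $[\sigma_i/2,2d\sigma_i]$. Hence $|X-X^*|\le3d\sup_{t_0\le s\le t}\sigma_i(s)$ at every time $t$. As $\sigma_i$ is regularly varying with positive index, this gives \eqref{track} and completes the induction.

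\subsection{The inclusion $\mathcal C\subset E(\Phi)$}

Put $\beta=1$ if $j=0$. If $j\ge1$, put $\beta=\Phi e^{-a\rho/2}$ in case (P), and $\beta=\Phi e^{-\rho/2}$ in case (N). We have $\Phi'\to\infty$, and $\psi'\gtrsim\rho^{-2}$ when $j\ge1$. Therefore
\begin{equation}\label{beta}
1\lesssim\beta=o(\Phi'),\qquad\rho\Phi'=\eta^2\Phi .
\end{equation}

\smallskip
{\bf Fact 1.} Outside the excursions, $h(\Gamma)\lesssim\beta$. During an excursion, $\tilde h\le h(\Gamma)\lesssim\tilde h+\beta$.

This is clear for $j=0$, so let $j\ge1$. By Lemma \ref{lem-exchange}, \eqref{recover} and \eqref{QP}, at all times and for $i\ge1$,
\[
\log\lambda_1(\Gamma_i)\ge\ell_{i-1}^*-o(\rho^i),\qquad\log\lambda_{\max}(\Gamma_{-i})\le\ell_{-i+1}^*+o(\rho^i).
\]
Outside the excursions, the logarithms of all the minima of $\Gamma_0$ are $\ell_0^*+o(\rho)$. In case (P), the fact now follows from \eqref{gon2}.

In case (N), these estimates give $\hgt(\Gamma_i)\asymp1$ for $i\ge1$, and $\hgt(\Gamma_{-i})\asymp1/\cov\Gamma_{-i}$ for $i\ge2$. By \eqref{gon1} and \eqref{gon2},
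\[
\tilde h\le h(\Gamma)\lesssim\tilde h\cdot\max\big(1,\lambda_{\max}(\Gamma_{-1})\big)^d .
\]
Outside the excursions, the right side is at most $\exp(\psi-2d\rho+d\rho+o(\rho))\le\beta$. Next, $\log\lambda_{\max}(\Gamma_{-1})$ grows linearly during an ascent, peaks at $\rho+o(\rho)$, and decreases at least linearly during the recovery. So it is positive only within distance $O(\rho)$ of $\cT_1$. The windows of $\cT_0$ are at distance at least $K\rho/3$ from $\cT_1$. Hence $h(\Gamma)\asymp\tilde h$ during the excursions, and Fact 1 is proved.

\smallskip
{\bf Fact 2.} Let $A\in\mathcal C$, and let $t<t'$ be consecutive points of $\cT_0$. If an excursion starts at $t$, then $S(A,t')-S(A,t)\asymp\eta\Phi(t)$. Otherwise, $S(A,t')-S(A,t)=o(\eta^2\Phi(t))$.

By \eqref{beta}, $(t'-t)\beta=o(\eta^2\Phi)$. So the second assertion follows from Fact 1 and \eqref{S1}. Suppose there is an excursion. The first value of $\tilde h$ is $O(\beta)$, and consecutive values are comparable. Hence their sum over the descent is comparable to $\eta\Phi$. The drift during the excursion is $O(1)$. By \eqref{recover} and \eqref{QP}, applied to $Q$ in case (P) and to $P_y$ in case (N), where $y\ge0$ is the level of $\Gamma_0$ at time $t$, we have
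\[
\tilde h\lesssim e^{-ck}\eta\Phi+\beta
\]
after $k$ recovery steps, with a constant $c>0$. Thus $\int_t^{t'}h(\Lambda_s(A))\,ds\asymp\eta\Phi$ by Fact 1. Now \eqref{S1} and \eqref{S2} give the first assertion.

\smallskip
Fix $A\in\mathcal C$ and $\theta\in(0,1)$. By \eqref{S3}, \eqref{limit} and Fact 1,
\[
S(A_t,t)=S(A,t)+o\big(S(A,t)+\Phi(t)\big)\qquad(t\in\cT_0).
\]
Moreover, $\Phi(t')-\Phi(t)=(1+o(1))K\eta^2\Phi(t)$. So for large $t\in\cT_0$, Rule 2 and Fact 2 have the following consequences.
\begin{itemize}
\item If $S(A,t)>(1+\theta)\Phi(t)$, there is no excursion, and the increment of $S$ on $[t,t']$ is at most half that of $\Phi$.
\item If $S(A,t)<(1-\theta)\Phi(t)$, there is an excursion, and the increment of $S$ on $[t,t']$ is at least twice that of $\Phi$.
\item In all cases, both increments are $o(\Phi(t))$.
\end{itemize}
Since $\Phi\to\infty$, neither of the first two situations can last forever. In each of them the ratio $S/\Phi$ moves towards $1$, and it can enter them only by $o(1)$. Hence $\limsup|S(A,t)/\Phi(t)-1|\le\theta$ along $\cT_0$, and by monotonicity along all real $t$. As $\theta$ is arbitrary, $A\in E(\Phi)$.

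\subsection{The dimension of $\mathcal C$}

For large $\tau$, the map $B\mapsto B'$ of Lemma \ref{lem-step} shrinks distances by a factor of at most $2$. Suppose two branches first differ at the step starting at time $t$. By \eqref{limit}, their limits are at distance at least $(50-8)e^{-\chi(t+\tau)}$.

Let $\mu$ be the probability measure on $\mathcal C$ obtained by dividing the mass equally at each branching. A set of diameter less than $e^{-\chi t}$ meets only branches which agree before time $t$. Its measure is therefore at most $(c_0e^{\chi\tau\delta_r})^{-k(t)}$, where $k(t)$ is the number of free steps before $t$. The windows occupy a set of times of upper density at most $2(j+1)/\sqrt K$. The Mass Distribution Principle \cite{Fa} gives
\[
\dim_HE(\Phi)\ge\dim_H\mathcal C\ge\Big(1-\frac{2(j+1)}{\sqrt K}\Big)\Big(\delta_r+\frac{\log c_0}{\chi\tau}\Big).
\]
Letting $K\to\infty$ and then $\tau\to\infty$, we obtain $\dim_HE(\Phi)\ge\delta_r$.

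\section{Remaining proofs}\label{Sec:4}

\subsection{The upper bounds and parts (II) of Theorems \ref{thm-1} and \ref{thm-2}}

For $j=0$ there is nothing to prove. Let $\Phi$ satisfy \eqref{class} with a finite $j\ge1$; if $\Phi$ is of class $\infty$, we take $j=\nu$. We will show that every $A\in E(\Phi)$ follows a template satisfying \eqref{tP} or \eqref{tN}. These conditions define a Borel family, which is closed under bounded perturbations because $1/\psi'\to\infty$. Lemma \ref{lem-template} and Theorem \ref{thm-DFSU} then show that $E(\Phi)=\emptyset$ if $r\ge\nu$, and that $\dim_HE(\Phi)\le\dim_PE(\Phi)\le\delta_r$ otherwise.

Let $A\in E(\Phi)$, let $t$ be large, and put $\eps=\psi'(t)$. By \eqref{karamata}, $1/\eps=o(t)$. Hence
\begin{equation}\label{exp}
\Phi(t+\theta/\eps)=(e^\theta+o(1))\Phi(t),
\end{equation}
uniformly for bounded $\theta$. By \eqref{S2},
\begin{equation}\label{hupper}
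h(\Lambda_t)\lesssim\int_0^th(\Lambda_s)\,ds\lesssim\Phi(t).
\end{equation}
On the other hand, for fixed $\theta>0$, \eqref{exp} and \eqref{S1} give a time $s\in[t,t+\theta/\eps]$ with $h(\Lambda_s)\gtrsim\eps\Phi(t)$. Since $\log h$ is Lipschitz along the orbit and $\theta$ is arbitrary,
\begin{equation}\label{height}
\log h(\Lambda_t)=\psi(t)+o(1/\eps).
\end{equation}
For any template followed by $A$, this is \eqref{tP} in case (P). By \eqref{gon1}, it is the first part of \eqref{tN} in case (N).

It remains to prove the second part of \eqref{tN}. Suppose it fails. Then there are $\theta>0$ and arbitrarily large $t$ such that $|\log\lambda_l(\Lambda_t)|\ge2\theta/\eps$ for all $l$. Let $W$ be the span of the vectors of $\Lambda_t$ of length less than $1$, and let $\xi$ be the exterior product of a basis of $\Lambda_t\cap W$. For $s\in J=[t,t+\theta/\eps]$, put $W_s=g_{s-t}W$. The minima of $\Lambda_s\cap W_s$ are at most $e^{-\theta/\eps}$, and all vectors of $\Lambda_s\setminus W_s$ have length at least $e^{\theta/\eps}$. In particular $h(\Lambda_s)\asymp1/|g_{s-t}\xi|$.

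Decompose $\xi$ into eigenvectors of the flow with distinct exponents. The logarithms of their norms at time $s$ are boundedly many affine functions of $s$, with slopes from a fixed finite set. So there is an interval $J'\subset J$ of length $\gtrsim\theta/\eps$ on which one component $\xi_0$ dominates the others by a factor tending to infinity. By \eqref{height} and \eqref{exp}, its exponent is $0$. Thus, on $J'$, the covolume of $\Lambda_s\cap W_s$ is $(1+o(1))|\xi_0|$, and $W_s$ moves by $o(1)$ in the Grassmannian.

The set $R$ in \eqref{region} equals $R_1\setminus R_0$, where
\[
R_i=\{(x,y):\ |x|^m\le b,\ |x|^m|y|^n\le b,\ |y|^n\le e^i\}
\]
are bounded star bodies with continuous positive radial functions. The volume of $R\cap W_s$ is therefore a continuous function of $W_s$. As the covering radius of $\Lambda_s\cap W_s$ tends to $0$, counting by volume gives
\[
N(s+1)-N(s)=\frac{v+o(1)}{|\xi_0|}\qquad(s\in J'),
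\]
where $v$ does not depend on $s$. Choose $s$ and an integer $L\asymp\theta/\eps$ with $[s,s+2L]\subset J'$. By \eqref{hupper} and \eqref{exp}, $L/|\xi_0|=O_\theta(\Phi(t))$, and hence
\[
N(s+2L)-2N(s+L)+N(s)=o(\Phi(t)).
\]
However, since $N/\Phi\to1$, \eqref{exp} shows that the left side equals $\big((e^{\eps L}-1)^2+o(1)\big)\Phi(s)$. This contradiction completes the proofs of Theorems \ref{thm-1} and \ref{thm-2}.

\subsection{Proof of Theorem \ref{thm-3}}

Let $A\in E(\Phi)$. Now $S(t+1)-S(t)\asymp\Phi(t)$, so \eqref{S1} and \eqref{S2} give $\log h(\Lambda_t)=\psi(t)+O(1)$. A template $f$ followed by $A$ thus satisfies \eqref{tP}, or the first part of \eqref{tN}, with an error $O(1)$. In case (P) we have $\gamma\le a$, because $f_1$ is $1$-Lipschitz.

Follow the proof of Lemma \ref{lem-template} with a constant $\omega$ and the single scale $y_1$. The properties \eqref{cut} and Step 1 remain valid without change. For large $K$, they give a time $t$ and a cut $k$ with $F_k'(t)=-\kappa_k\gamma$. Since $\kappa_k=k/a$ in case (P) and $\kappa_k=1$ in case (N), the theorem follows from \eqref{slopes}.

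\end{document}
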